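# Optimal evaporative cooling of a rotating Bose gas through the Bose–Einstein transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which atoms should be removed, and when, in order to cool a rotating trapped Bose gas into a vortex lattice. We use the Zaremba–Nikuni–Griffin (ZNG) equations in the quasi-equilibrium approximation, above and below the transition and without the ergodic approximation. For a long cooling time $t_f$, we find the least number of atoms that any cut must remove to extract a given entropy, through order $(\ln t_f)^{-2}$. This minimum is attained by a cut on the rotating-frame energy, with an explicit ramp. We also find, at leading order, the least additional loss for any prescribed change of angular momentum. The laboratory-energy cut used in test-particle simulations is not optimal, and it spins the gas down. Our elimination rule never lets the angular momentum per atom $L/N$ fall below its initial value, even far from equilibrium. In the Thomas–Fermi regime it leads to $7L/(2N\hbar)$ vortices.

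## 1 Introduction

Large vortex lattices can be made by spinning a normal Bose gas and evaporating it through the Bose–Einstein condensation (BEC) transition. The outcome depends strongly on which atoms leave. The JILA group found that radial evaporation quenched the rotation, whereas axial evaporation kept the angular momentum per atom of the normal cloud roughly constant [1]. The price was a cooling time of up to two minutes [2]. Evaporation that selects angular momentum has also been used to accelerate a superfluid [3].

Arahata and Nikuni [4] simulated the cooling of a rotating gas with the ZNG equations [5]. They deleted test particles whose laboratory energy exceeded a cutoff, and obtained condensate growth and a vortex lattice. Their cutoff ramp was selected by trial, and their calculation had to start below the transition. Stochastic-field calculations can cross the transition [6,7], but they impose the cooling and the rotation from outside. Equations that couple such a field to a dynamical cloud have been formulated [8]. These works do not determine the best cut, or how much angular momentum survives a given cut.

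In this paper we answer both questions for slow cooling, which may start from a normal gas. The efficiency bounds are derived within the quasi-equilibrium approximation of evaporation theory, which is stated in Sec. 3. The guarantees of the elimination rule (Result 1) do not need that approximation. The work is analytical, and no simulations are reported.

Section 2 collects the ZNG equations and their rotating equilibria. Section 3 introduces the elimination rule and calculates the flux of escaping atoms. Section 4 establishes optimality, compares different cuts and obtains the vortex number. Section 5 gives the conclusions.

## 2 ZNG equations for a rotating trapped Bose gas

We set the atomic mass, the radial trap frequency and $k_B$ equal to one. The trap $V=(\rho^2+\omega_z^2z^2)/2$ is static during evaporation. We write $X=(\mathbf r,\mathbf p)$ and $dX=d^3r\,d^3p/h^3$. The condensate $\Phi$ and the thermal distribution $f$ obey [5]

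$$i\hbar\partial_t\Phi=\left[-\tfrac12\hbar^2\nabla^2+V+gn_c+2g\tilde n-iR\right]\Phi ,\tag{1}$$

$$\partial_tf+\mathbf p\cdot\nabla f-\nabla(V+2gn)\cdot\nabla_{\mathbf p}f=C_{12}+C_{22}.\tag{2}$$

Here $n_c=|\Phi|^2$, $\tilde n=\int f\,d^3p/h^3$ and $n=n_c+\tilde n$. The collision terms, with cross section $\sigma=8\pi a^2$, and the source $R$ are those of Eqs. (6)–(8) of Ref. [9].

The equations conserve the atom number $N$, the axial angular momentum $L$ and the energy

$$E=\int d^3r\left[\tfrac12\hbar^2|\nabla\Phi|^2+Vn+g\left(\tfrac12n_c^2+2n_c\tilde n+\tilde n^2\right)\right]+\int\tfrac12p^2f\,dX .\tag{3}$$

Removing a thermal atom lowers $E$ by $\epsilon=p^2/2+V+2gn$ and $L$ by $\ell=(\mathbf r\times\mathbf p)_z$.

An equilibrium state rotates rigidly at a frequency $|\Omega|<1$. With $\mathbf q=\mathbf p-\boldsymbol\Omega\times\mathbf r$ and $W=V-\Omega^2\rho^2/2$, its thermal distribution is

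$$F=\frac1{e^y-1},\qquad y=\frac{\epsilon-\Omega\ell-\mu}{T}=\frac{q^2}{2T}+\alpha(\mathbf r),\qquad \alpha=\frac{W+2gn-\mu}{T}\ge0 .\tag{4}$$

Above the transition $n_c=0$. Below it we use the Thomas–Fermi (TF) approximation with coarse-grained vorticity [10,11]. The condensate velocity is then $\boldsymbol\Omega\times\mathbf r$, and $\alpha=gn_c/T$ wherever $n_c>0$.

The equilibrium entropy $S(N,E,L)$ satisfies

$$T\,dS=dE-\Omega\,dL-\mu\,dN .\tag{5}$$

We take $T$, $\mu$ and $\Omega$ to be continuous functions of $(N,E,L)$ for $S>0$.

Let $P$ be the volume integral of the local pressure, whose gradient is $-n\nabla W$. Integration by parts gives $(1-\Omega^2)\int n\rho^2d^3r=2P$ and $\omega_z^2\int nz^2d^3r=P$. Therefore

$$L=\Omega\int n\rho^2d^3r=\frac{2\Omega P}{1-\Omega^2},\qquad E_{\rm ideal}=\frac{3-\Omega^2}{1-\Omega^2}\,P .\tag{6}$$

The second formula holds at any degeneracy when the interaction energy is negligible.

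We consider cooling from $(N_0,E_0,L_0)$, with entropy $S_0$, to an entropy $S_f>0$. The states with $N_0/2\le N\le N_0$, $E\le E_0$ and $S\ge S_f$ form a compact set, on which $T$ and $1-|\Omega|$ stay away from zero. All constants $c,C$ and all error terms below are uniform on this set. In particular,

$$ce^{-W/T}\le\tilde n\le n\le Ce^{-W/T},\qquad \int n\,b\,d^3r\le C,\qquad b\equiv-\ln(1-e^{-\alpha}).\tag{7}$$

The function $b$ is bounded except for possible logarithmic singularities at the condensate edge or, at the transition, at the trap center.

## 3 Method for evaporative cooling

Earlier kinetic theories describe evaporation by a truncated equilibrium distribution that depends only on energy, for classical gases [12] and for Bose gases [13–15]. Cutoff ramps have been optimized within such theories for nonrotating gases [16,17]. A function of the laboratory energy alone carries no angular momentum. We therefore keep the idea of truncation, but work in the full phase space and allow a cut of any shape.

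**Elimination rule.** We replace the deletion step of Ref. [4] by three steps.

1. Evaluate $N$, $E$ and $L$, and obtain $S,T,\mu,\Omega$ from the equilibrium relations. This defines these quantities even when the gas is not in equilibrium.
2. Mark the test particles with $\epsilon_i-\Omega\ell_i>\mu+\eta T$.
3. Delete the marked particles in order of increasing $\ell_i$. Stop if $L/N$ would fall below $L_0/N_0$.

The parameters of step 1 are updated as the deletion proceeds. To remove the entropy $\Delta S=S_0-S_f$ in a time $t_f$, we choose

$$\eta=\ln\frac{N_0\,\gamma(T)\,\Lambda^2t_f}{\Delta S},\qquad \gamma(T)=\frac{\sigma T^2}{\pi^2\hbar^3},\qquad \Lambda=\ln[\gamma(T_0)t_f].\tag{8}$$

**Result 1.** *For any dynamics that conserves $N,E,L$ between deletions, and in the limit of small test-particle weight,*

$$\frac LN\ge\frac{L_0}{N_0},\qquad N_0-N\le\int_S^{S_0}\frac{dS'}{\eta}.\tag{9}$$

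The first inequality is enforced by step 3. By Eq. (5), each deleted atom lowers $S$ by its own value of $y$, which exceeds $\eta$. This gives the second inequality.

**Quasi-equilibrium approximation.** Result 1 says nothing about the speed of cooling. To calculate the speed, let $A(t)$ be the region of phase space from which atoms are removed. We put $f=F$ outside $A$ and $f=0$ inside, and keep the condensate in equilibrium with the cloud. If $G(X)$ is the gain term of $C_{12}+C_{22}$, then

$$-\frac d{dt}(N,E,L)=\int_A(1,\epsilon,\ell)\,G\,dX,\qquad \Gamma\equiv-\dot N,\qquad -\dot S=\int_Ay\,G\,dX .\tag{10}$$

These equations define the model used below. They neglect the equilibrium population of $A$ and the spilling caused by moving its boundary. Both are exponentially small for a deep, smoothly ramped cut.

When $A$ is specified by $\epsilon$ and $\ell$, the truncated distribution is stationary under streaming. All collisions except evaporation events cancel by detailed balance. The ansatz thus solves Eq. (2) up to terms of the order of the evaporation rate. As in Refs. [12,15], we assume that the gas stays close to it.

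**A bound on the escape flux.** For any region $A$ and any distribution $f\le F$ that vanishes on $A$,

$$G\le\bar G\equiv\sigma nF\left[q+\frac{(2+8b)T}{q}\right].\tag{11}$$

To derive this, note that $\int_0^\infty Fq\,dq=Tb$. The average of $F$ over a momentum sphere with center $\mathbf c$ and radius $r_s$ therefore obeys

$$\langle F\rangle=\frac1{2r_s|\mathbf c|}\int_{|r_s-|\mathbf c||}^{r_s+|\mathbf c|}Fq\,dq\le\frac{Tb}{2r_s|\mathbf c|}.\tag{12}$$

Three processes feed $A$.

(i) Two thermal atoms $\mathbf q',\mathbf q_*'$ scatter into $\mathbf q,\mathbf q_*$. The gain is

$$G_{\rm i}=\sigma\int\frac{d^3q_*}{h^3}\,|\mathbf q-\mathbf q_*|\,\langle f'f_*'\rangle(1+f_*).$$

Energy conservation gives

$$F'F_*'(1+F_*)=e^{-y}F_*(1+F')(1+F_*')=e^{-y}F_*\frac{1+F'+F_*'}{1-e^{-y-y_*}}\le FF_*(1+F'+F_*').\tag{13}$$

By Eq. (12), $|\mathbf q-\mathbf q_*|\langle F'+F_*'\rangle\le4Tb/|\mathbf q+\mathbf q_*|$. The average of $1/|\mathbf q+\mathbf q_*|$ over the isotropic distribution $F_*$ is at most $1/q$. The mean of $q_*^2$ is at most $3T$, so the mean of $|\mathbf q-\mathbf q_*|$ is at most $q+3T/2q$. Hence $G_{\rm i}\le\sigma\tilde nF[q+(\tfrac32+4b)T/q]$.

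(ii) Two thermal atoms scatter into $\mathbf q$ and the condensate. The gain is $G_{\rm ii}=\sigma n_cw\langle f'f_*'\rangle$, with $w=(q^2-4gn_c)^{1/2}$. The sphere has center $\mathbf q/2$ and radius $w/2$. Here $F'F_*'=F(1+F'+F_*')$, so $G_{\rm ii}\le\sigma n_cF(q+4Tb/q)$.

(iii) A thermal atom $\mathbf q'=\mathbf q+\mathbf q_*$ and a condensate atom scatter into $\mathbf q,\mathbf q_*$. The gain is

$$G_{\rm iii}=\frac{2\sigma n_c}{\pi}\int d^3q_*\,\delta(\mathbf q\cdot\mathbf q_*-gn_c)\,f'(1+f_*).$$

Since $y'=y+y_*$, we have $F'(1+F_*)\le FF_*$. The integral of $F_*$ over a plane is at most $2\pi Tb$. Hence $G_{\rm iii}\le4\sigma n_cFTb/q$.

The sum of the three bounds gives Eq. (11).

**Flux through the rotating-frame cut.** Let $A=\{y>\eta\}$ and write $y=\eta+s$. As $\eta\to\infty$,

$$G\,dX=\gamma\,\eta e^{-\eta}\left[n(\mathbf r)\,d^3r\;e^{-s}ds\;\frac{d^2\hat q}{4\pi}+o(1)\right].\tag{14}$$

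The error tends to zero in total variation, also when weighted by a polynomial in $s$ and $\mathbf r$. The same formula holds for $\bar G$. It also holds for $G$ on any smaller cut $A\subset\{y>\eta\}$.

For $\bar G$, Eq. (14) follows from $d^3q=Tq\,dy\,d^2\hat q$ and $q^2=2T(y-\alpha)$. By Eq. (7), the second term of Eq. (11) is of relative order $1/\eta$.

For a matching lower bound on $G$, fix $\mathbf r$, $s$ and $\mathbf q_*$. The partner $\mathbf q_*$ lies outside $A$ for large $\eta$. On the scattering sphere, $y'$ is uniformly distributed over an interval of length $|\mathbf q-\mathbf q_*||\mathbf q+\mathbf q_*|/2T\simeq\eta$. Also $y'\le\eta+s+y_*$. Both parent atoms therefore lie outside $A$ with probability $1-O(1/\eta)$. The same is true in process (ii).

Dropping the Bose factors $1+F'$ and $1+F_*'$ now gives $G\ge\sigma nqe^{-y}[1-o(1)]$. Dominated convergence, with the bound $\bar G$, completes the derivation.

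Equation (14) contains only the total density, so it holds unchanged across the transition. It gives

$$\Gamma=N\gamma\eta e^{-\eta}[1+o(1)],\qquad \bar y=\eta+1+o(1),\qquad \bar\ell=\frac LN+o(1),\tag{15}$$

where bars on $y$, $\epsilon$ and $\ell$ denote averages over escaping atoms. For the last relation we used $\ell=\rho q_\varphi+\Omega\rho^2$, the exact isotropy of $G$ in $\mathbf q$, and Eq. (6).

Step 3 of the rule does not alter Eq. (15). By Eq. (14), $\ell/\sqrt\eta$ has a nondegenerate symmetric limit distribution. Withholding a fixed fraction of the atoms with the largest $\ell$ would thus lower $\bar\ell$ by an amount of order $\sqrt\eta$. The required correction is only $o(1)$, so a vanishing fraction is withheld.

## 4 Evaporative cooling of a rotating Bose gas

We now compare all protocols $A(t)$ of the model (10) that lower the entropy from $S_0$ to $S_f$ within a time $t_f$. Their atom loss is denoted by $\Delta N$, and we may suppose $\Delta N\le N_0/2$. The initial state and $S_f$ are fixed, and $t_f\to\infty$.

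Define

$$\chi(\epsilon,\ell)=\epsilon-\sqrt{\epsilon^2-\ell^2}.$$

On the cone $|\ell|\le\epsilon$, this function is convex and homogeneous of degree one.

**Result 2 (cost of changing the angular momentum).** *Every protocol obeys*

$$(\Lambda+\sqrt\Lambda)\,\Delta N\ge\Delta S+\int\frac{1-\Omega^2}{2T}\,\chi(-\dot E,\dot L)\,dt-o(1).\tag{16}$$

*Any smooth cooling path $L(E)$ with $|dL/dE|<1$ can be followed, as $t_f\to\infty$, with asymptotic equality in Eq. (16). This is achieved by the cuts $A=\{J_\theta\ge\eta T\}$, where $\sin\theta=dL/dE$ and*

$$J_\theta=\epsilon-\Omega\ell+\tfrac12(1-\Omega^2)\left[(1-\sec\theta)\,\epsilon+\ell\tan\theta\right].\tag{17}$$

The second term of Eq. (16) has a simple origin. An atom can leave with a large angular momentum only after a collision far from the axis, where collision partners are rare.

*Derivation of the bound.* Put $I=y+W/T$, which equals $(q^2/2+2W)/T$ up to a bounded term. At large $I$, Eq. (7) gives $nF\le Ce^{-I}$. By Eq. (11), the integral of $I\bar G$ over $I>\Lambda+\sqrt\Lambda$ is then at most a power of $\Lambda$ times $e^{-\Lambda-\sqrt\Lambda}$. Multiplied by $t_f$, this tends to zero. Hence

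$$(\Lambda+\sqrt\Lambda)\,\Delta N\ge\int dt\int_AI\,G\,dX-o(1).\tag{18}$$

Every atom satisfies $2\epsilon\ge\rho^2+\ell^2/\rho^2$, which implies $\rho^2\ge\chi(\epsilon,\ell)$. Since $W\ge(1-\Omega^2)\rho^2/2$,

$$I\ge y+\frac{1-\Omega^2}{2T}\chi=\frac{J-\mu}{T},\qquad J\equiv\epsilon-\Omega\ell+\tfrac12(1-\Omega^2)\chi .\tag{19}$$

We insert this in Eq. (18). The term $y$ gives $\Delta S$, and Jensen's inequality applied to $\chi$ gives Eq. (16).

*Derivation of equality.* The function $J_\theta$ is the tangent plane of $J$ along the ray $\ell=\epsilon\sin\theta$. Thus $J\ge J_\theta$, with equality only on that ray. Let $(\epsilon_\theta,\ell_\theta)$ be the point of the ray at which $J=\eta T$.

On $A$ we have $I\ge\eta-C$. If $(\epsilon,\ell)$ is also farther than $\delta\eta$ from $(\epsilon_\theta,\ell_\theta)$, then $I\ge(1+\delta')\eta-C$ for some $\delta'(\delta)>0$. By Eq. (11), the flux of such atoms, even when weighted by $\epsilon$, is at most $e^{-(1+\delta')\eta+o(\eta)}$.

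The total flux is much larger. Take the orbit of the bare trap in the plane $z=0$ with constants $(\epsilon_\theta,\ell_\theta)$, and let $X_0$ be its point of closest approach to the axis. There $\rho^2=\chi$, so $I=\eta+O(1)$. There also $p\ge\rho$, so $q\ge(1-|\Omega|)p\ge c\sqrt\eta$.

Dilating $X_0$ by a factor $1+C\eta^{-1/2}$ gives the center of a unit ball inside $A$, on which $I\le\eta+O(\sqrt\eta)$. For points of this ball, consider process (i) with $q_*\le1$ and scattering angles between $60^\circ$ and $120^\circ$. Both parents have squared momentum at most $3q^2/4+O(q)$. The parents and the partner therefore have $I\le(1-c)\eta$, and lie outside $A$. Equations (7) and (13) give $G\ge ce^{-I}$ on the ball, so that

$$\Gamma\ge e^{-\eta-O(\sqrt\eta)},\qquad(\bar\epsilon,\bar\ell)=(\epsilon_\theta,\ell_\theta)+o(\eta).\tag{20}$$

The gas thus follows $dL/dE=\sin\theta+o(1)$, and loses atoms at the rate $J(-\dot E,-\dot L)/\eta T$ to leading order. With $\eta=\Lambda-\Lambda^{2/3}$ it finishes within $t_f$. Integrating the loss and using Eq. (5) gives equality in Eq. (16). ∎

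**Result 3 (optimal cut and ramp).** *The least atom loss over all protocols is*

$$\Delta N_{\min}=\int_{S_f}^{S_0}\frac{dS}{\zeta(S)+1}+o(\Lambda^{-2}),\tag{21}$$

*where $\zeta(S)$ is the value of $\eta$ in Eq. (8) at the temperature of the state $(N_0,S,L_0)$. The rule of Sec. 3 attains this minimum, with $\eta=\zeta+o(1)$. To leading order it lowers $S$ linearly in time. Any protocol that is optimal even at leading order has $L(t)\to L_0$ throughout the cooling.*

*Derivation.* Since $\zeta/\Lambda\to1$, the right side of Eq. (21) is $(\Delta S/\Lambda)[1+o(1)]$. By Eq. (16), we need only consider protocols with $\Lambda\Delta N\to\Delta S$, and for these $\int\chi\,dt\to0$.

Because $\chi(\epsilon,\ell)\ge\ell^2/2\epsilon$, the Cauchy–Schwarz inequality gives

$$\left(\int|\dot L|\,dt\right)^2\le2E_0\int\chi\,dt\to0 .$$

Thus $L\to L_0$ and $N\to N_0$ uniformly. The temperature at entropy $S$ therefore tends to that of the state $(N_0,S,L_0)$.

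We next use the Neyman–Pearson argument. For every region $A$, Eqs. (11), (14) and (8) give

$$-\dot S-\zeta\Gamma=\int_A(y-\zeta)G\,dX\le\int_{y>\zeta}(y-\zeta)\bar G\,dX=\frac{\Delta S}{\Lambda t_f}[1+o(1)].\tag{22}$$

Dividing by $\zeta$ and integrating over time, we find

$$\Delta N\ge\int_{S_f}^{S_0}\frac{dS}{\zeta}-\frac{\Delta S}{\Lambda^2}[1+o(1)].$$

This equals the right side of Eq. (21) to the stated accuracy.

Conversely, Eq. (15) with $\eta=\zeta$ gives $L\to L_0$ and $-\dot S=(\Delta S/t_f)[1+o(1)]$. The loss is $\int dS/[\zeta+1+o(1)]$. Lowering $\eta$ by a suitable $o(1)$ makes the duration at most $t_f$, and changes the loss by only $o(\Lambda^{-2})$. ∎

The lower bounds in Results 2 and 3 used Eq. (10) and the inequality $f\le F$, but not the precise truncated form of $f$.

**The laboratory-energy cut.** For $\tan\theta=2\Omega/(1-\Omega^2)$, Eq. (17) reduces to $J_\theta=(1-\Omega^2)\epsilon$. The cut $\epsilon>\epsilon_{\rm cut}$ of Ref. [4] is therefore a member of this family, with $\eta=(1-\Omega^2)\epsilon_{\rm cut}/T$. For a deep cut at fixed $\Omega>0$, Eq. (20) gives

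$$\bar\ell\simeq\frac{2\Omega}{1+\Omega^2}\,\epsilon_{\rm cut},\qquad\bar y\simeq\frac{\eta}{1+\Omega^2}.\tag{23}$$

This cut loses $1+\Omega^2$ times as many atoms per unit entropy as the optimal cut. More seriously, Eqs. (6) and (23) give $dL/dS=2\Omega T/(1-\Omega^2)=LT/P$. Hence

$$L_f=L_0\exp\left(-\int_{S_f}^{S_0}\frac{T\,dS}{P}\right).\tag{24}$$

This holds for every ramp that keeps the cut deep, with interactions included and through the transition.

Where the interaction energy is negligible, we can insert Eq. (6) in $dE=(1+\Omega^2)\,dL/2\Omega$. The result is $d\ln\Omega=2\,d\ln P$, or

$$\Omega\propto P^2 .\tag{25}$$

A nondegenerate gas has $P=NT$, so it spins down as $\Omega\propto T^2$. Below the transition $S=4P/T$, and Eq. (24) gives $L\propto S^4$. The simulations of Ref. [4] use a fast ramp, and so lie outside this limit.

Equation (23) requires $\Omega^2\eta\gg1$. To treat slower rotation, let $\eta\to\infty$ at fixed $\lambda=\Omega\sqrt{2\eta/T}>0$, now with $\eta=(\epsilon_{\rm cut}-\mu)/T$. The cut becomes $s>-\lambda\rho\hat q_\varphi+o(1)$. The derivation of Eq. (14) still applies, because the extra weight $e^{\lambda\rho\hat q_\varphi}$ is dominated by the Gaussian decay of $n$. We obtain

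$$\frac{d\ln L}{dS}=\frac{2}{N\langle\rho^2\rangle}\,\frac{Z'(\lambda)}{\lambda Z(\lambda)},\qquad Z=\left\langle\frac{\sinh\lambda\rho}{\lambda\rho}\right\rangle ,\tag{26}$$

where the averages are taken with the density $n$. As $\lambda\to0$, the right side tends to $2/3N$ for any density profile.

The density of an ideal Bose gas is a mixture of centered Gaussians, with the condensate counted as one of zero width. Its moments $m_j=\langle\rho^{2j}\rangle$ therefore satisfy $m_{j+1}\ge(j+1)m_1m_j$. Comparing power series term by term gives $Z'\ge\lambda m_1Z/3$. Also $T/P\ge1/N$ for an ideal gas.

In both rotation regimes, then, the ideal gas obeys $d\ln L/dS\ge2/3N$. The energy cut divides its angular momentum by at least $e^{2\Delta S/3N}$. Since $S=3.60N$ at the transition, this factor approaches 11 for cooling from the transition to a nearly pure condensate.

**Other cuts.** The axial cut of Ref. [1] selects $p_z^2/2+\omega_z^2z^2/2>\eta T$. On this region $I$ is smallest at the trap center, with $\mathbf p$ along the axis. The argument leading to Eq. (20) gives $\bar\ell=o(\eta)$ and $\bar y\simeq\eta$, so this cut is optimal at leading order.

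However, integrating Eq. (11) over the axial cut gives only $\Gamma=O(e^{-\eta})$. At equal depth, the rotating-frame cut (15) is faster by at least a factor of order $\eta$. The familiar slowness of one-dimensional evaporation [18] is thus not a necessary price for keeping the angular momentum.

Result 2 also gives the cost of cooling at constant $\Omega$, the condition assumed in Ref. [6]. For an ideal gas, Eq. (6) requires $\sin\theta=2\Omega/(3-\Omega^2)$. The least atom loss is then larger than Eq. (21) by the factor

$$1+\tfrac16\left[3-\Omega^2-\sqrt{(1-\Omega^2)(9-\Omega^2)}\right],$$

which lies between $1$ and $4/3$.

**The final vortex lattice.** We now let $S_f$ become small. The equilibrium state tends to the TF profile $n_{\rm TF}=(\mu-W)_+/g$, with $P=2N\mu/7$ and radius $R_\perp^2=2\mu/(1-\Omega^2)$. Equation (6) gives $L/N=2\Omega R_\perp^2/7$.

Feynman's vortex density $\Omega/\pi\hbar$ [11] gives the vortex number $N_v=\Omega R_\perp^2/\hbar=7L/(2N\hbar)$. The optimal rule preserves $L/N$. Restoring the radial frequency $\omega_\rho$, we find

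$$N_v=\frac{7L_0}{2N_0\hbar}=\frac{7\,\Omega_0}{\omega_\rho^2-\Omega_0^2}\,\frac{P_0}{N_0\hbar}.\tag{27}$$

For an initial ideal normal cloud of fugacity $z_0$, $P_0/N_0=k_BT_0\,g_4(z_0)/g_3(z_0)$, where $g_\nu$ are the Bose functions. With the energy cut, this vortex number is multiplied by the exponential in Eq. (24).

The final rigid rotation does not depend on the quasi-equilibrium approximation. Take any state $(\Phi,f)$, and let $E_{\rm TF},\mu,\Omega,n_{\rm TF}$ describe the zero-temperature TF state with the same $N$ and $L$. Completing squares in Eq. (3), as in the usual TF lower bound [19], gives

$$\begin{aligned}D\equiv E-E_{\rm TF}={}&\int d^3r\Big[\tfrac12\left|(-i\hbar\nabla-\boldsymbol\Omega\times\mathbf r)\Phi\right|^2+\tfrac g2(n-n_{\rm TF})^2\\&\qquad+gn_c\tilde n+\tfrac g2\tilde n^2+(W-\mu)_+n\Big]+\int\tfrac12q^2f\,dX .\end{aligned}\tag{28}$$

Every term is nonnegative. In the region $W<2\mu$, the squared terms control $\tilde n$ and $n-n_{\rm TF}$. Outside that region there are at most $D/\mu$ atoms. The first term bounds the condensate current $\mathbf j$:

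$$\int|\mathbf j-n_c\boldsymbol\Omega\times\mathbf r|\,d^3r\le\sqrt{2ND}.$$

A state with $D/N\ll\min(\mu,\Omega^2R_\perp^2)$ is therefore almost fully condensed and rotates rigidly on average. Small $S(N,E,L)$ means small $D$.

By Result 1, any trajectory of our rule that reaches such a state has a coarse-grained vortex number no smaller than Eq. (27), to TF accuracy. This requires $N_v\gg1$, and $\mu$ large compared with the trap quanta. It fixes the density of the vortices, but not their arrangement.

## 5 Conclusions

We have solved the problem of optimal slow evaporation for a rotating Bose gas in a fixed harmonic trap, within the quasi-equilibrium ZNG model. The optimum is attained by a cut on the rotating-frame energy, with the ramp (8) and the atom loss (21). It preserves the angular momentum per atom and gives the vortex number (27), starting from either side of the transition. Any other history of the angular momentum has the additional cost (16). The laboratory-energy cut loses angular momentum exponentially in the entropy removed.

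The results have several limits:

- We have not proved that solutions of Eqs. (1) and (2) remain close to the truncated equilibrium.
- The expansion parameter $1/\Lambda$ decreases only logarithmically with the cooling time.
- Background loss and trap anisotropy are omitted, and we have not proposed an experimental realization of the rotating-frame cut.
- The calculation crosses the transition by assuming that the condensate nucleates quickly compared with the evaporation. It does not describe critical dynamics.

A direct simulation through the transition would still need a seed or a fluctuating field [6,8]. Result 1 applies to any such simulation that conserves atom number, energy and angular momentum.
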